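\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\ver}{ver}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Set}{\mathcal{S}}

\begin{document}
\title{Minimal generators for semi-invariants of quivers of dimension two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lopatin's description of a minimal generating set for the semi-invariants of a quiver of dimension $(2,\ldots,2)$, over an infinite field of any characteristic. Superfluous traces are removed by reversing closed subpaths of Euler tours. The remaining traces are shown to be indecomposable by evaluation at one explicit representation. From invariant theory we assume only the first fundamental theorem for vector invariants of $SL(2)$.
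\end{abstract}

\section{Introduction}\label{s_intro}

Throughout, $\FF$ is an infinite field, with no restriction on its characteristic. Let $\Q$ be a finite quiver with vertex set $\Q_0$ and arrow set $\Q_1$. An arrow $x$ has head $x'$ and tail $x''$. A representation of dimension $(2,\ldots,2)$ is a family $h=(h_x)_{x\in\Q_1}$ of $2\times2$ matrices, and $SL(2)^{\Q_0}$ acts on such families by $(g\cdot h)_x=g_{x'}h_xg_{x''}^{-1}$. Polynomial functions of $h$ are polynomials in the entries of generic matrices $X_x$. The invariant ones form the algebra $SI(\Q)$ of {\it semi-invariants}.

Let $E$ be the identity matrix and put
$$I=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad X^*=J^{-1}X^TJ.$$
Thus $X^*$ is the adjugate of $X$, and
\begin{equation}\label{e_adj}
X+X^*=\tr(X)E,\qquad XX^*=X^*X=\det(X)E,\qquad (XY)^*=Y^*X^*.
\end{equation}
The quiver $\Q^*$ is obtained from $\Q$ by adding an opposite arrow $x^*$ for each $x\in\Q_1$. We set $x^{**}=x$ and $X_{x^*}=X_x^*$. A {\it path} in $\Q^*$ is a word $a=a_1\cdots a_s$ in its arrows with $a_i''=a_{i+1}'$. We always read it from left to right, so it leads {\it from} $a_1'$ {\it to} $a_s''$. We write $\ver(a)$ for its set of vertices, $a^*=a_s^*\cdots a_1^*$ and $X_a=X_{a_1}\cdots X_{a_s}$. Each vertex carries an empty path, whose matrix is $E$. A {\it closed} path is a non-empty path from a vertex to itself. For a closed path $a$ and an arrow $x$, the functions $\tr(a)=\tr(X_a)$ and $\det(x)=\det(X_x)$ are semi-invariants, since $g^*=g^{-1}$ for $g\in SL(2)$.

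Spanning sets for semi-invariants of an arbitrary dimension vector are due to Derksen and Weyman~\cite{DW}, to Domokos and Zubkov~\cite{DZ} and, in characteristic zero, to Schofield and Van den Bergh~\cite{SV}. The following statement was derived from them by Fedotov~\cite{F} in characteristic zero and by Lopatin~\cite{L} in general. We prove it directly.

\begin{theo}\label{t_gen}
The elements $\det(x)$ for $x\in\Q_1$ and $\tr(a)$ for closed paths $a$ in $\Q^*$ generate $SI(\Q)$.
\end{theo}

The main result of~\cite{L}, namely Theorems~2.3 and~2.20 there, extracts a minimal generating set from this list. It is stated below as Theorems~\ref{t_2} and~\ref{t_not2}. Domokos~\cite{D} gave an independent treatment of the quivers that consist of parallel arrows between two vertices. For a general quiver we know of no proof other than that of~\cite{L}. Our proof simplifies it in three ways.
\begin{enumerate}
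\item[$\bullet$] In~\cite{L} indecomposability is proved by three inductions, each of which dismantles a path through substitutions chosen case by case (Lemmas~5.2, 6.7 and~6.9). We instead write down a representation at which the trace is non-zero while all products of the same multidegree vanish. In characteristic other than two this is done after a polarization.
\item[$\bullet$] All non-admissible paths are excluded by one forbidden configuration.
\item[$\bullet$] Traces of equal multidegree are compared by means of a single move, the reversal of a closed subpath.
\end{enumerate}

This move is Kotzig's transformation of Euler tours, and Lemma~\ref{l_mdeg} is in substance the theorem that it connects all Euler tours of a graph~\cite{K,AK}. Several ingredients come from~\cite{L}: the statements of Lemmas~\ref{l_mdeg} and~\ref{l_tree}, the three exchanges in Lemma~\ref{l_triangle}, the duplication of arrows, and the use of $E,I,J,IJ$ as test matrices. The use of $\tr(E)=0$ in characteristic two appears in~\cite{L} and earlier in~\cite{DKZ}. The argument of Section~\ref{s_gen} is an elementary form of the Cauchy filtration argument that is standard in characteristic-free invariant theory. No result of these papers is assumed.

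The algebra $A=SI(\Q)$ is graded by the degrees in the matrices $X_x$, $x\in\Q_1$. The multidegree of $\tr(a)$ is the vector $\mdeg(a)$ whose $x$-th entry counts the letters $x$ and $x^*$ in $a$. Let $A^+$ be the ideal of elements without constant term. We write $\equiv$ for congruence modulo the multihomogeneous ideal $(A^+)^2$, and call $f$ {\it decomposable} if $f\equiv0$. By induction on degree, homogeneous elements of $A^+$ generate $A$ exactly when they span $A^+/(A^+)^2$. Hence they generate it minimally exactly when they give a basis of this quotient.

The theorems are stated in Section~\ref{s_results}. Section~\ref{s_gen} proves Theorem~\ref{t_gen}, and Section~\ref{s_rel} reduces the problem to tree paths. Sections~\ref{s_2} and~\ref{s_not2} finish the proofs in the two cases. The last two sections give a criterion for admissibility and two examples.

\section{Results}\label{s_results}

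The notions in this section are those of~\cite{L}.

\subsection{The case of $\Char\FF=2$}

\begin{defin}\label{d_tree}
A closed path $a$ in $\Q^*$ is {\it multilinear} if no letter is repeated in it. An arrow $x\in\Q_1$ is then {\it double} if both $x$ and $x^*$ occur in $a$, and {\it single} if just one of them does. A multilinear path is a {\it tree path} if, for each double arrow $x$, the letters other than $x,x^*$ split into two non-empty sets without a common vertex.
\end{defin}

Equivalently, for each double arrow $x$ a cyclic shift of $a$ has the form $xcx^*d$, where $c,d$ are closed paths and $\ver(c)\cap\ver(d)=\emptyset$. We call $c$ and $d$ the {\it sides} of $x$. Let $\Set_2$ consist of one tree path for each multidegree in which a tree path exists.

\begin{theo}\label{t_2}
In every characteristic, $\{\det(x),\,\tr(b)\mid x\in\Q_1,\ b\in\Set_2\}$ generates $SI(\Q)$. When $\Char\FF=2$, this generating set is minimal.
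\end{theo}

\subsection{The case of $\Char\FF\neq2$}

A closed path $a_1\cdots a_s$ is {\it primitive} if the vertices $a_1',\ldots,a_s'$ are distinct. A {\it decomposition} of a multilinear path $a$ is a set of primitive closed paths whose letters partition the letters of $a$. We call its members {\it cycles}. A decomposition exists, since one can cut out shortest closed subpaths one after another.

The {\it diagram} $D$ of a decomposition is the simple graph on the set of cycles in which two cycles are adjacent when they have a common vertex. Each edge of $D$ is marked with the number of common vertices. Three closed paths form a {\it fan} if the three pairwise intersections of their vertex sets are equal and consist of one vertex. A {\it circuit} of $D$ is a closed walk of length at least three without repeated vertices.

\begin{defin}\label{d_adm}
A decomposition is {\it admissible} if the following hold.
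\begin{enumerate}
\item[(A1)] Every mark is $1$ or $2$.
\item[(A2)] Every circuit of $D$ has length three, and its three cycles form a fan. In particular, its marks are $1$.
\item[(A3)] If $bc$ and $bd$ are different edges of $D$ marked with $2$, then one of the two arcs into which $\ver(b)\cap\ver(c)$ cuts $b$ contains no vertex of $d$.
\end{enumerate}
A multilinear path is {\it admissible} if it has an admissible decomposition.
\end{defin}

This combines Definitions~2.9, 2.11 and~2.13 of~\cite{L}, where (A3) is expressed by saying that $c,b,d$ form a chain. Let $\Set_1$ consist of one admissible tree path for each multidegree in which such a path exists.

\begin{theo}\label{t_not2}
When $\Char\FF\neq2$, the set $\{\det(x),\,\tr(b)\mid x\in\Q_1,\ b\in\Set_1\}$ generates $SI(\Q)$ minimally.
\end{theo}

\section{Generating set}\label{s_gen}

We use the first fundamental theorem for $SL(2)$: {\it over an infinite field, the polynomial $SL(2)$-invariants of finitely many vectors in $\FF^2$ are generated by the determinants of pairs of these vectors}. See~\cite{DP}, or~\cite{MY} for an elementary proof.

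For a column $y$ put $y^*=y^TJ$. Then
\begin{equation}\label{e_vec}
y^*z=\det(y,z),\qquad (Xy)^*=y^*X^*,\qquad y^*Xz=-z^*X^*y.
\end{equation}
Let $U$ be a finite set of generic columns. Each is attached to a vertex of $\Q$ and is acted on by the copy of $SL(2)$ at that vertex. Theorem~\ref{t_gen} is the case $U=\emptyset$ of the next lemma.

\begin{lemma}
The joint invariants of the matrices $X_x$ and the vectors of $U$ are generated by the elements of Theorem~\ref{t_gen} together with all $y^*X_pz$, where $y,z\in U$ and $p$ is a possibly empty path in $\Q^*$ from the vertex of $y$ to the vertex of $z$.
\end{lemma}

\begin{proof}
We use induction on the number of arrows, for all $U$ at once. If there are no arrows, apply the first fundamental theorem at each vertex. Otherwise fix an arrow $x$ and an invariant $f$ that is homogeneous of degree $d$ in $X_x$. We use a second induction on $d$.

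Attach new vectors $u$ to $x'$ and $w$ to $x''$, and substitute $X_x=uw^*$. The substitution is equivariant, so $f$ becomes an invariant of a quiver with fewer arrows. It is therefore a linear combination of products of generators, each product containing $u$ exactly $d$ times and $w$ exactly $d$ times. In such a product choose one occurrence of $u$ and one of $w$. By the last identity of~\eqref{e_vec}, we may assume up to sign that they stand as on the left of one of the equalities
$$(y^*X_pu)(w^*X_qz)=y^*X_{pxq}z,\qquad w^*X_pu=\tr(X_{px}),$$
which hold for $X_x=uw^*$. Passing to the right-hand side removes both occurrences, and $d$ such steps remove all of them.

We obtain a polynomial $f_0$ in the generators for $(\Q,U)$, of degree $d$ in $X_x$, such that $f-f_0$ vanishes whenever $X_x$ has rank at most one. The ideal of these matrices is generated by the determinant, so $f-f_0=\det(x)f_1$. Here $f_1$ is zero or an invariant of degree $d-2$ in $X_x$, and the induction applies.
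\end{proof}

\section{Some relations}\label{s_rel}

The trace of a closed path $a$ is unchanged by cyclic shifts and by passing to $a^*$. If $c$ and $d$ are closed at the same vertex, then~\eqref{e_adj} gives $\tr(cd)+\tr(c^*d)=\tr(c)\tr(d)$. Hence
\begin{equation}\label{e_flip}
\tr(c^*d)\equiv-\tr(cd).
\end{equation}
A {\it flip} replaces a proper closed subpath $c$ of a closed path by $c^*$. By~\eqref{e_flip}, it changes the sign of the trace modulo decomposables.

\begin{lemma}\label{l_mdeg}
Closed paths $a,b$ of equal multidegree satisfy $\tr(a)\equiv\pm\tr(b)$.
\end{lemma}

\begin{proof}
After replacing $b$ by a cyclic shift of $b$ or $b^*$, the two paths begin with the same letter. Suppose that $a=wxe$ and $b=wf$, where $w$ is non-empty, $x$ is a letter and $f$ does not begin with $x$. It suffices to turn $b$ by flips into a path beginning with $wx$.

If $f=sx^*t$, then $sx^*$ is closed, and its flip gives $wxs^*t$.

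Otherwise $f=sxt$ with $s$ non-empty, and $\mdeg(e)=\mdeg(s)+\mdeg(t)$. The paths $s$ and $t$ have a common vertex. Indeed, if they did not, then $e$, which starts in $\ver(t)$, could never leave $\ver(t)$ and would miss the arrows of $s$. So $s=s_1s_2$ and $t=t_1t_2$ with $s_2xt_1$ closed. Its flip produces the letter $x^*$, and we are in the previous case.
\end{proof}

For a closed path $a$, let $G(a)$ be the undirected multigraph on $\ver(a)$ with one edge for each position in the word $a$. It is connected and all its degrees are even, a loop being counted twice. A {\it trail} is a walk without repeated edges. Every trail in $G(a)$ spells a path in $\Q^*$, and every Euler tour spells a closed path of multidegree $\mdeg(a)$.

\begin{lemma}\label{l_tree}
If $\tr(a)\not\equiv0$, then $a$ is a tree path or $\mdeg(a)=\mdeg(xx^*)$ for some $x\in\Q_1$.
\end{lemma}

\begin{proof}
Assume that the second alternative fails, and let $x$ be an arrow that gives at least two edges of $G(a)$. Delete two of them. Some edges remain, all degrees are still even, and each component contains $x'$ or $x''$.

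Suppose that the remaining edges lie in one component. They then form a closed path $d$ at $x'$ or at $x''$. So $xx^*d$ or $x^*xd$ is a closed path of multidegree $\mdeg(a)$ with trace $\det(x)\tr(d)\equiv0$. This contradicts Lemma~\ref{l_mdeg}.

Hence there are two components, both containing edges, and $x$ joins them. Thus $x$ gives no third edge, and $a$ crosses it once in each direction. These are the conditions of Definition~\ref{d_tree}.
\end{proof}

\begin{lemma}\label{l_reduce}
Let $\Set$ be a set of tree paths of distinct multidegrees, among which is the multidegree of every tree path with indecomposable trace. Then $P=\{\det(x),\,\tr(b)\mid x\in\Q_1,\ b\in\Set\}$ generates $SI(\Q)$. If $\tr(b)\not\equiv0$ for all $b\in\Set$, then $P$ is minimal.
\end{lemma}

\begin{proof}
By Theorem~\ref{t_gen}, Lemmas~\ref{l_mdeg} and~\ref{l_tree}, and the equality $\tr(xx^*)=2\det(x)$, the set $P$ spans $A^+/(A^+)^2$. Its elements have distinct multidegrees, so it remains to check that $\det(x)\not\equiv0$. A decomposable element of the multidegree of $\det(x)$ is a scalar multiple of $\tr(X_x)^2$. It vanishes at $X_x=J$, whereas $\det(J)=1$.
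\end{proof}

\section{The case of $\Char\FF=2$}\label{s_2}

\begin{lemma}\label{l_char2}
If $\Char\FF=2$, then $\tr(a)\not\equiv0$ for every tree path $a$.
\end{lemma}

\begin{proof}
Every side of a double arrow contains a single arrow. Indeed, a side that contains a double arrow $y$ contains both $y$ and $y^*$. The subpath between them is a shorter side, so we can use induction on length. In particular, $a$ has a single arrow $e$. Define a representation $h$ by
$$h_e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad h_x=E\quad(x\neq e).$$
At $h$ we have $\tr(a)=1$, while a closed path that avoids $e$ and $e^*$ has trace $\tr(E)=0$.

Consider a product of at least two generators from Theorem~\ref{t_gen} that has multidegree $\mdeg(a)$. We claim that at least two of its factors are traces. This is clear if no factor is a determinant. If $\det(x)$ is a factor, then $x$ is double and occurs in no other factor. No trace factor can then use arrows from both sides of $x$. Each side contains a single arrow, which must occur in a trace factor, and the claim follows.

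Only one factor involves $e$, so the product vanishes at $h$. Therefore $\tr(a)$ is not a linear combination of such products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_2}]
Apply Lemma~\ref{l_reduce} to $\Set_2$, and use Lemma~\ref{l_char2} for minimality.
\end{proof}

\section{The case of $\Char\FF\neq2$}\label{s_not2}

Here $\Char\FF\neq2$, the path $a$ is multilinear, and $G=G(a)$. Closed trails are understood to be non-empty.

\begin{defin}
A {\it double triangle} in $G$ consists of vertices $u_1,u_2,u_3$, not necessarily distinct, and six pairwise edge-disjoint trails $p_i,q_i$ from $u_i$ to $u_{i+1}$, with indices modulo $3$. The trails $p_1$ and $q_2$ may be empty, and the other four may not.
\end{defin}

\begin{lemma}\label{l_triangle}
If $G$ contains a double triangle, then $\tr(a)\equiv0$.
\end{lemma}

\begin{proof}
Let $p,q$ be paths from $u$ to $v$ and let $r,s$ be paths from $v$ to $u$, with at most one of the four empty. Flipping $pr$, then $p^*q$, and then $r^*q^*$ gives
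\begin{equation}\label{e_swap}
\tr(prqs)\equiv-\tr(r^*p^*qs)\equiv\tr(r^*q^*ps)\equiv-\tr(qrps).
\end{equation}

Put $b=p_1p_2p_3q_1q_2q_3$. If $b$ misses some edges of $G$, these edges form a graph with even degrees that meets $b$. A closed trail of missed edges can then be inserted into one of the six trails. So we may assume that $b$ is an Euler tour of $G$.

Now exchange $p_i$ with $q_i$ for $i=1,2,3$ in turn. Each time~\eqref{e_swap} applies, and we get
$$\tr(b)\equiv-\tr(q_1p_2p_3p_1q_2q_3)\equiv\tr(q_1q_2p_3p_1p_2q_3)\equiv-\tr(q_1q_2q_3p_1p_2p_3)=-\tr(b).$$
Hence $\tr(b)\equiv0$, and $\tr(a)\equiv0$ by Lemma~\ref{l_mdeg}.
\end{proof}

\begin{lemma}\label{l_adm}
If $G$ contains no double triangle, then every decomposition of $a$ is admissible.
\end{lemma}

\begin{proof}
We begin with two observations.

(i) {\it Four edge-disjoint closed trails have no common vertex.} Otherwise they serve as $q_1,p_2,p_3,q_3$, with $p_1$ and $q_2$ empty.

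(ii) {\it Three edge-disjoint closed trails $c_1,c_2,c_3$ that meet pairwise form a fan.} Otherwise we can choose $u_i\in\ver(c_{i-1})\cap\ver(c_i)$ that are not all equal. After a cyclic renumbering, $u_3\neq u_1,u_2$. Cutting each $c_i$ at $u_i$ and $u_{i+1}$ gives a double triangle in which only $p_1$ can be empty.

Three common vertices of two cycles would cut them into a double triangle. This proves (A1).

Let $b_1,\ldots,b_k$ be a circuit of $D$. The union of $b_3,\ldots,b_k$ is connected and has even degrees, so it is traversed by a closed trail $c$. By~(ii), the trails $b_1,b_2,c$ form a fan, say at $u$. Since $b_3$ meets $b_2$ and $b_k$ meets $b_1$, both $b_3$ and $b_k$ contain $u$. By~(i) we get $k=3$. This proves (A2).

Finally, suppose that (A3) fails for $b,c,d$. The two common vertices of $b$ and $c$ cut each of them into two arcs, and both arcs of $b$ meet $d$. Close up each arc of $b$ with a different arc of $c$. The two resulting closed trails have two common vertices, and both meet $d$. This contradicts~(ii).
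\end{proof}

We turn to indecomposability. For a set $W$ of vertices of $G$, the {\it $W$-pieces} are the classes of the equivalence relation on edges generated by having a common vertex outside $W$. They are the components that appear when $G$ is cut apart at $W$.

\begin{defin}
A set $W$ is a {\it junction} in either of the following cases:
\begin{enumerate}
\item[$\bullet$] $W=\{u\}$, there are two or three $W$-pieces, and each has exactly two edge-ends at $u$;
\item[$\bullet$] $W=\{u,v\}$ with $u\neq v$, there are four $W$-pieces, and each has exactly one edge-end at $u$ and exactly one at $v$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{l_junction}
If $a$ is admissible, then the vertices of $G$ of degree greater than two can be partitioned into junctions.
\end{lemma}

\begin{proof}
Fix an admissible decomposition. It has the following property.

\smallskip
$(*)$ {\it If a walk joins distinct vertices of a cycle $b$ and uses no edge of $b$, then its first and last edges belong to the same cycle.}
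\smallskip

\noindent Indeed, let these edges belong to cycles $c\neq d$. The walk connects $c$ to $d$ in $D-b$, so $b,c,d$ lie on a circuit of $D$. By (A2) they form a fan, and then the ends of the walk coincide.

By (A2), no vertex lies on four cycles, and three cycles through one vertex form a fan. Hence the non-empty sets $W=\ver(b)\cap\ver(c)$, for distinct cycles $b,c$, partition the vertices of degree greater than two. In view of (A1), each $W$ is either one vertex lying on two or three cycles, or two vertices lying on the same two cycles and on no others. Thus $W$ cuts the cycles through it into two, three or four arcs, which meet only in $W$. Every arc lies in a single $W$-piece, and every piece contains an arc because $G$ is connected. So $W$ is a junction provided that different arcs lie in different pieces.

Suppose that they do not. Take a shortest walk that avoids $W$ and joins vertices $w,z$ of two different arcs. Then $w\neq z$, and by minimality the walk uses no edge of any arc. Let $b$ be the cycle that contains the arc of $w$.

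If the arc of $z$ belongs to a cycle $c\neq b$, prolong the walk along $c$ to a vertex of $W$. By $(*)$ we get $w\in\ver(b)\cap\ver(c)=W$, a contradiction.

If both arcs belong to $b$, then $W=\ver(b)\cap\ver(c)$ has two elements. By $(*)$ some cycle $d\neq b$ contains $w$ and $z$, and $d\neq c$ because $w\notin W$. This contradicts (A3).
\end{proof}

Let $K=\{\pm E,\pm I,\pm J,\pm IJ\}/\{\pm E\}$. This is the Klein four-group, and we denote its elements by $E,I,J,IJ$. Given a map $\varphi$ from the edges of $G$ to $K$, the {\it weight} of a set of edges is the product of their values.

\begin{lemma}\label{l_weight}
Suppose that the vertices of $G$ of degree greater than two are partitioned into junctions. Then there is a map $\varphi$ such that $G$ has weight $E$, while every partition of its edges into two or more closed trails includes a trail of weight different from $E$.
\end{lemma}

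\begin{proof}
For each junction $W$ of the partition choose a vertex $u_W\in W$, and in each $W$-piece choose an edge incident with $u_W$. According to the number of pieces, give these edges the labels
$$(I,I),\qquad(I,J,IJ),\qquad\text{or}\qquad(E,I,J,IJ).$$
Let $\varphi(e)$ be the product of all labels given to the edge $e$. Each list has product $E$, so $G$ has weight $E$. For $W'\neq W$, the edges labelled by $W'$ share the vertex $u_{W'}\notin W$. They therefore lie in one $W$-piece and do not affect its weight. So for every $W$ the weights of the $W$-pieces are exactly those in its list.

Suppose that the edges are partitioned into two or more closed trails, all of weight $E$. Since $G$ is connected, two of them, $t$ and $t'$, have a common vertex. This vertex lies in a junction $W$.

A trail that meets $W$ is cut by its visits to $W$ into segments. Each segment lies in one piece and uses both edge-ends of that piece at $W$, so no piece contains two segments. A trail that misses $W$ lies in one piece. Hence the union $S$ of the pieces entered by $t$ is a union of trails of the partition, and $t'$ is not among them. So $S$ is a non-empty proper union of pieces, and it has weight $E$.

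This is impossible for the first two lists. For the third, every segment joins the two vertices of $W$, so the closed trail $t$ has an even number of segments. Then $S$ consists of exactly two pieces. Their weights are different, so the weight of $S$ is again not $E$.
\end{proof}

\begin{lemma}\label{l_indec}
If $a$ is a tree path and the vertices of $G$ of degree greater than two can be partitioned into junctions, then $\tr(a)\not\equiv0$.
\end{lemma}

\begin{proof}
For each double arrow $x$, add to $\Q$ a new arrow $\tilde x$ with the same head and tail, and replace $x^*$ by $\tilde x^*$ in $a$. We get a quiver $\widetilde\Q$ and a closed path $\tilde a$ with $G(\tilde a)=G$. The edges of $G$ are now distinct arrows of $\widetilde\Q$.

Take $\varphi$ from Lemma~\ref{l_weight}. Let $h$ be a representation of $\widetilde\Q$ in which $h_e$ represents the class $\varphi(e)$ for each edge $e$. The matrices $I,J,IJ$ have trace zero, and $h_e^*=\pm h_e$. So at $h$ the trace of a closed trail is $\pm2$ if its weight is $E$, and is zero otherwise.

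By Theorem~\ref{t_gen}, a decomposable element of multidegree $\mdeg(\tilde a)$ is a linear combination of products $\tr(t_1)\cdots\tr(t_k)$, where $k\geq2$ and the closed trails $t_i$ partition the edges of $G$. All these products vanish at $h$, and $\tr(\tilde a)$ does not. Hence $\tr(\tilde a)\not\equiv0$.

Now suppose that $\tr(a)\equiv0$, and let $m$ be the number of double arrows. Substituting $X_x+X_{\tilde x}$ for $X_x$ at all double arrows defines a degree-preserving homomorphism $SI(\Q)\to SI(\widetilde\Q)$. The image of $\tr(a)$ is decomposable, and so is its component of multidegree $\mdeg(\tilde a)$. This component is the sum of the $2^m$ traces obtained from $\tr(\tilde a)$ by interchanging $x$ and $\tilde x$ for some of the double arrows.

Each interchange preserves the trace modulo decomposables. Indeed, both sides $c,d$ of $x$ are non-empty, so reversing the whole path and then making two flips gives
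$$\tr(\tilde xcx^*d)=\tr(xc^*\tilde x^*d^*)\equiv\tr(xc\tilde x^*d).$$
Therefore $2^m\tr(\tilde a)\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_not2}]
A tree path with indecomposable trace is admissible by Lemmas~\ref{l_triangle} and~\ref{l_adm}. An admissible tree path has indecomposable trace by Lemmas~\ref{l_junction} and~\ref{l_indec}. Now apply Lemma~\ref{l_reduce} to $\Set_1$.
\end{proof}

\section{Corollaries}

The proof yields two descriptions of admissibility that involve no choice of a decomposition.

\begin{cor}
Let $\Char\FF\neq2$. For a tree path $a$ the following are equivalent:
\begin{enumerate}
\item[a)] $\tr(a)$ is indecomposable;
\item[b)] $G(a)$ contains no double triangle;
\item[c)] every decomposition of $a$ is admissible;
\item[d)] $a$ is admissible;
\item[e)] the vertices of $G(a)$ of degree greater than two can be partitioned into junctions.
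\end{enumerate}
\end{cor}

\begin{proof}
Lemmas~\ref{l_triangle} and~\ref{l_adm} give a)~$\Rightarrow$~b)~$\Rightarrow$~c). Since decompositions exist, c)~$\Rightarrow$~d). Lemmas~\ref{l_junction} and~\ref{l_indec} give d)~$\Rightarrow$~e)~$\Rightarrow$~a).
\end{proof}

\section{Examples}

In both examples $\Char\FF\neq2$, the quiver has two vertices $u,v$, and $z_1,z_2,\ldots$ are distinct arrows with head $u$ and tail $v$.

\begin{example}
Let $a=z_1z_2^*\cdots z_{2k-1}z_{2k}^*$. For $k=1$ all degrees in $G(a)$ equal two, and for $k=2$ the set $\{u,v\}$ is a junction. For $k\geq3$ there are three cycles that meet pairwise and do not form a fan. So $\tr(a)$ is indecomposable exactly when $k\leq2$, in agreement with~\cite{D}.
\end{example}

\begin{example}
Let $x_1,x_2$ be loops at $u$, let $y$ be a loop at $v$, and let $a=x_1x_2z_1yz_2^*$. The junctions are $\{u\}$ and $\{v\}$. At $u$ label $x_1,x_2,z_1$ with $I,J,IJ$, and at $v$ label $y,z_1$ with $I,I$. This gives the representation
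$$h_{x_1}=h_y=I,\qquad h_{x_2}=h_{z_1}=J,\qquad h_{z_2}=E.$$
At $h$ we have $\tr(a)=\tr(IJJI)=-2$, while every decomposable semi-invariant of the same multidegree vanishes.
\end{example}

\end{document}
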